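# Memory control of delayed measured systems: Sharp limitations and near-optimal schemes

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

How many past measurements must be stored to stabilize an orbit whose state is known only after $\tau$ Poincaré crossings? How many more are needed if only differences may be fed back, and how many are saved by logging a few control amplitudes? This paper answers these questions for arbitrary delay.

### 1.1 The memory problem

Claussen [1,2] showed that delay restricts unmodified Ott–Grebogi–Yorke (OGY) control [3] to Lyapunov numbers $|\lambda|<1+1/\tau$. For difference control [4] the limit is $1+1/(\tau+\frac12)$. Linear predictive logging control (LPLC) and memory difference control remove these limits, but they require all control amplitudes applied during the delay [1,5].

The alternative is to feed back $n$ older measurements through additional delay lines. For $\tau=1$ this reaches $\lambda_{\max}=n+2$ [1,5]. For $\tau\ge2$, those papers leave open both the attainable range and the choice of gains.

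Without measurement delay, memory schemes have been analysed by Socolar and Gauthier [6] and optimized over ranges of multipliers by Dmitrishin and Khamitova [7]. It is also known that stable compensators may need a high order [8]. I know of no earlier determination of the required memory for $\tau\ge2$.

### 1.2 Results

Let $N=n+\tau+d$, where $d$ is the dimension of the Poincaré map. We determine the least stabilizing $N$ up to an additive error $O(\tau)$, with absolute constants, for every controllable system with one control parameter. This is done for both OGY and difference control. For $d=1$ we obtain the following.

* For fixed $|\lambda|>1$, OGY control with memory needs
$$N_{\min}=\frac{|\lambda|^{\tau+2}}{\lambda^2-1}+O(\tau).$$
For fixed $\tau$ one has $\lambda_{\max}\sim n^{1/\tau}$, and for $\tau=2$ we find $\lambda_{\max}$ exactly (Section 3).
* For $\lambda<-1$ and odd $\tau$, difference control needs the same memory up to $O(\tau)$. For even $\tau$ it needs an exponentially large excess, whose leading term we compute (Section 4).
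* With $m<\tau$ logged amplitudes, $N_{\min}\sim C|\lambda|^{\tau-m}$ as $|\lambda|\to\infty$. If $\tau$ is even and $m$ is odd, the exponent is larger by one (Section 5).

The existence proofs build on Kane's topological method for equal-weight quadrature [9,10], extended here to include a logarithmic constraint. Stability always means exponential stability of the linearization.

## 2 Control with memory for previous states

### 2.1 The closed loop

Near the fixed point we consider
$$x_{t+1}=Ax_t+b\,r_t,\qquad r_t=\sum_{j=0}^{n}\varepsilon_j^{T}x_{t-\tau-j},\tag{1}$$
with $x_t\in\mathbb R^d$, $\tau\ge1$ and $(A,b)$ controllable. For $d=1$ we write $A=\lambda$ and $b=\mu$. Difference control is the case $n\ge1$, $\sum_j\varepsilon_j=0$.

Put $\varepsilon(z)=\sum_j\varepsilon_jz^j$ and $p_0(z)=\det(I-zA)$. The nonzero closed-loop eigenvalues are the nonzero $\alpha_i$ in
$$p(z)=p_0(z)-z^{\tau+1}\varepsilon(z)^T\operatorname{adj}(I-zA)\,b=\prod_{i=1}^N(1-\alpha_iz).\tag{2}$$

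By controllability, the entries of $\operatorname{adj}(I-zA)b$ form a basis of the polynomials of degree less than $d$. Hence $p$ can be any real polynomial of degree at most $N$ with $p=p_0+O(z^{\tau+1})$. Taking logarithms, the attainable spectra are the $N$-tuples, closed under conjugation, that satisfy
$$\sum_{i=1}^N\alpha_i^k=s_k:=\operatorname{tr}A^k,\qquad k=1,\dots,\tau.\tag{3}$$

Factoring $1-z$ out of $\varepsilon(z)$ shows that difference control adds exactly one condition,
$$p(1)=\det(I-A).\tag{4}$$

### 2.2 A moment problem

We identify positive measures on $[0,\pi]$ with conjugation-symmetric measures on the unit circle. A measure $\sigma$ *represents* $s\in\mathbb R^\tau$ if $\int\cos k\theta\,d\sigma=s_k$ for $k=1,\dots,\tau$.

Let $T(s)$ be the symmetric Toeplitz matrix with first row $(0,s_1,\dots,s_\tau)$. By the Carathéodory–Toeplitz theorem [11], a representing measure of mass $W$ exists if and only if $T(s)+WI$ is positive semidefinite. The least mass is therefore
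$$M(s)=-\,\text{(least eigenvalue of }T(s)).\tag{5}$$
The measure of least mass is unique and consists of at most $\tau$ atoms on the circle. The function $M$ is subadditive, and
$$\max_k|s_k|\le M(s)\le2\sum_k|s_k|.\tag{6}$$

For difference control we use the mean-zero function
$$\ell(\theta)=\ln|1-e^{i\theta}|=-\sum_{k\ge1}\frac{\cos k\theta}{k}.$$
Let $M_D(s,L)$ be the infimum of the masses of representing measures with $\int\ell\,d\sigma\ge L$. This function is also subadditive.

One admissible density is $\pi^{-1}\bigl(c+2\sum_{k\le\tau+1}s_k\cos k\theta\bigr)$, where $s_{\tau+1}:=-(\tau+1)(L+\sum_{k\le\tau}s_k/k)$ and $c=2\sum_{k\le\tau+1}|s_k|$. Together with subadditivity, this gives
$$|M_D(s,L)-M_D(s',L')|\le2(\tau+2)\Bigl(|L-L'|+\sum_{k\le\tau}|s_k-s_k'|\Bigr).\tag{7}$$

### 2.3 From measures to eigenvalues

Eigenvalues have integer multiplicities, while a measure has arbitrary weights. The following lemma bounds the cost of this restriction. Part (a) is a conjugation-symmetric form of Kane's bound [9, Prop. 20], combined with Bernstein's inequality as in [10]. Part (b) is the extension needed for difference control.

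**Lemma.** *Let $\sigma$ have mass $W$ and represent $s$, and let $J$ be an integer.*

*(a) If $2J>W+\pi\tau$, there are $\theta_1,\dots,\theta_J\in(0,\pi)$ with $2\sum_i\cos k\theta_i=s_k$ for $k=1,\dots,\tau$.*

*(b) If $2J>W+6\pi\tau$ and $\int\ell\,d\sigma\ge L>-\infty$, they can be chosen so that also $2\sum_i\ell(\theta_i)\ge L$.*

*Proof.* For $u=(u_1,\dots,u_\tau,\kappa)$ with $\kappa\ge0$, set
$$\phi=\sum_ku_k\cos k\theta-\kappa\ell,\qquad \psi=\phi-\min\phi\ge0.$$
In case (a) we fix $\kappa=0$ and omit the last coordinate throughout. The mean of $\psi$ on $[0,\pi]$ is $\bar\psi=-\min\phi$. Since $|\phi|$ has mean at most $2\bar\psi$, equivalence of norms gives $\bar\psi\ge c|u|$ with $c>0$. Constants in this proof are independent of $u$.

*Step 1: the variation of $\psi$.* Let $V$ be the smaller of the total increase and the total decrease of $\psi$. Bernstein's inequality states that $\int_0^\pi|P'|\le\tau\int_0^\pi|P|$ for cosine polynomials $P$ of degree at most $\tau$. For $\kappa=0$ it gives $2V\le\pi\tau\bar\psi$.

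For $\kappa>0$, the coefficient of $\cos(\tau+1)\theta$ in the nonnegative function $\psi$ is $\kappa/(\tau+1)$. Hence $\kappa\le2(\tau+1)\bar\psi$. Define
$$\Phi(\theta)=\left(\frac{\sin\frac{(\tau+1)\theta}{2}}{(\tau+1)\sin\frac\theta2}\right)^2,\qquad E(\theta)=\int_\theta^\pi\ell'(t)\Phi(t)\,dt.$$
As $0\le t\ell'(t)=\frac t2\cot\frac t2\le1$, the function $E$ is nonnegative and decreasing. Its mean is at most that of $\Phi$, which is $1/(\tau+1)$.

Now $1-\Phi$ is a polynomial in $\cos\theta$ divisible by $1-\cos\theta$. Therefore $(\ell+E)'=\ell'(1-\Phi)$ is a sine polynomial of degree $\tau$, and $P=\psi-\kappa E$ is a cosine polynomial of degree at most $\tau$. The mean of $|P|$ is at most $3\bar\psi$, and $\psi'\le P'$. Bernstein's inequality gives $2V\le6\pi\tau\bar\psi$.

*Step 2: trial nodes.* Let $\nu$ be the probability measure $Z^{-1}e^{-\psi}d\theta$. Let $\theta_i(u)$, $i=1,\dots,J$, be its quantiles of order $i/(J+1)$. They lie in $(0,\pi)$ and depend continuously on $u$.

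They divide $[0,\pi]$ into cells of equal $\nu$-mass. Compare each $\psi(\theta_i)$ with the average over the cell on its left, or each with the average over the cell on its right. The better of the two choices gives
$$\sum_i\psi(\theta_i)\le(J+1)\int\psi\,d\nu+V.$$

We have $\psi'\le C|u|$ everywhere and $|\psi'|\le C|u|$ on $[1,\pi]$. For $|u|\ge1$ it follows that $\psi\le C$ on an interval of length $1/|u|$ adjacent to a zero of $\psi$. Thus $Z\ge e^{-C}/|u|$, and Jensen's inequality yields
$$\int\psi\,d\nu\le\ln(\pi/Z)=O(\ln|u|)\qquad(|u|\to\infty).$$

*Step 3: a fixed point.* Let $G(u)$ have the components $2\sum_i\cos k\theta_i-s_k$ for $k\le\tau$, followed by $L-2\sum_i\ell(\theta_i)$. Since $\sum_ku_ks_k-\kappa L\ge\int\phi\,d\sigma\ge-W\bar\psi$,
$$u\cdot G(u)\le-(2J-W)\bar\psi+2V+O(\ln|u|).$$
By Step 1 this is negative on $|u|=R$ for large $R$.

Let $\Pi$ be the nearest-point projection onto $U=\{|u|\le R,\ \kappa\ge0\}$. Brouwer's theorem provides a point with $u=\Pi(u+G(u))$. This means that $G(u)\cdot(v-u)\le0$ for all $v\in U$. Taking $v=0$ shows that $|u|<R$. Taking $v$ near $u$ then shows that the first $\tau$ components of $G(u)$ vanish and the last is nonpositive. ∎

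## 3 Limitations of state space memory control

### 3.1 Arbitrary delay and dimension

**Theorem 1.** *Stabilizing gains in (1) exist only if $N>M(s)$. They exist whenever $N>M(s)+\pi\tau+1$.*

*Proof.* If (3) holds with all $|\alpha_i|<1$, put
$$d\sigma=\frac1\pi\sum_i\operatorname{Re}\frac{1+\alpha_ie^{i\theta}}{1-\alpha_ie^{i\theta}}\,d\theta
=\frac1\pi\Bigl(N+2\sum_{k\ge1}\sum_i\alpha_i^k\cos k\theta\Bigr)d\theta.\tag{8}$$
This measure has mass $N$ and represents $s$. Its density is strictly positive, so a small constant can be subtracted from it. Hence $N>M(s)$.

Conversely, let $J=\lfloor N/2\rfloor$ and $s^\rho_k=s_k\rho^{-k}$. For $\rho<1$ close to 1 we have $2J>M(s^\rho)+\pi\tau$. Apply part (a) of the Lemma to $s^\rho$. The numbers $\rho e^{\pm i\theta_i}$, together with a zero if $N$ is odd, solve (3). ∎

The proof applies to arbitrary real data $s$ in (3). This will be used in Section 5.

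### 3.2 One-dimensional maps

Let $d=1$ and $|\lambda|>1$, so that $s_k=\lambda^k$. Multiplying all $\alpha_i$ by a real constant multiplies $\lambda$ by that constant. The controllable range is therefore an interval $|\lambda|<\lambda_{\max}(\tau,n)$.

Define $\chi$ by
$$|\lambda|=\frac{\sinh\frac{(\tau+2)\chi}{2}}{\sinh\frac{\tau\chi}2}.\tag{9}$$
Here $\chi>0$ if $|\lambda|>1+2/\tau$. Otherwise $\chi=iy$ with $0\le y<\pi/(\tau+1)$, and $\chi=0$ is understood as a limit.

**Theorem 2.** *The least stabilizing $N=n+\tau+1$ satisfies*
$$M<N_{\min}\le M+\pi\tau+2,\qquad M=1+\frac{\sinh(\tau+1)\chi}{\sinh\chi}.\tag{10}$$
*For fixed $\lambda$ and $\tau\to\infty$,*
$$N_{\min}=\frac{|\lambda|^{\tau+2}}{\lambda^2-1}+O(\tau).\tag{11}$$
*For fixed $\tau$ and $n\to\infty$, one has $\lambda_{\max}\sim n^{1/\tau}$.*

*Proof.* Conjugation by $\operatorname{diag}((-1)^j)$ changes the sign of $\lambda$ in $T(s)$, so assume $\lambda>1$. Then $K=T(s)+I$ is the Kac–Murdock–Szegő matrix $(\lambda^{|i-j|})$. Its spectrum for $\lambda>1$ is known [12]; we recall the part we need.

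The matrix $B=(1-\lambda^2)K^{-1}$ is tridiagonal, with diagonal $(1,1+\lambda^2,\dots,1+\lambda^2,1)$ and off-diagonal entries $-\lambda$. By (9), the vector $v_j=\sinh((j-\tau/2)\chi)/\chi$, $0\le j\le\tau$, is an eigenvector with eigenvalue
$$\gamma=1+\lambda^2-2\lambda\cosh\chi=\frac{\sinh^2\chi}{\sinh^2(\tau\chi/2)}>0.$$
It has one sign change, so $\gamma$ is the second smallest eigenvalue of $B$ by Sturm's oscillation theorem. The smallest is negative, because $K$ has a positive eigenvalue. The least eigenvalue of $K$ is therefore
$$\frac{1-\lambda^2}{\gamma}=-\frac{\sinh(\tau+1)\chi}{\sinh\chi},$$
and Theorem 1 gives (10).

For large $\tau$, equation (9) reads $\lambda-e^\chi=2\sinh\chi/(e^{\tau\chi}-1)$ with $0<\chi<\ln\lambda$. The right side is at most $2\sinh\chi/(\tau\chi)$, so $e^\chi\to\lambda$. It follows that $\lambda-e^\chi=O(e^{-\tau\chi})$. Replacing $e^\chi$ by $\lambda$ in $M=e^{(\tau+2)\chi}/(e^{2\chi}-1)+O(1)$ thus costs $O(\tau)$. This proves (11).

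Finally, $M(0,\dots,0,s_\tau)=|s_\tau|$. For fixed $\tau$, subadditivity and (6) give $M=\lambda^\tau+O(\lambda^{\tau-1})$, which proves the last claim. ∎

The width of the window in (10) cannot be reduced to $o(\tau)$ uniformly in $\lambda$. Indeed, $N_{\min}\ge\tau+1$, while $M\to1$ as $\lambda\to1$.

In terms of the Lyapunov exponent $\Lambda=\ln|\lambda|$, the necessary condition $\Lambda\tau<1$ of unmodified control [1] is replaced by $\Lambda\tau<\ln N$.

### 3.3 Two steps of delay: The exact border

**Proposition 3.** *Let $d=1$, $\tau=2$ and $N=n+3$. Choose an integer $j$ with $N-j$ odd and $|j-\sqrt N|\le1$. Then*
$$\lambda_{\max}=\frac{N-1+j^2}{2j}.\tag{12}$$

*Proof.* A stable $p$ is a convex combination of the polynomials $(1-z)^a(1+z)^{N-a}$ [13]. This holds for its real linear and quadratic factors, and hence for their product.

With $\delta=2a-N$, these polynomials have the coefficients $p_1=-\delta$ and $p_2=(\delta^2-N)/2$. Since $\delta-j$ is odd, $(\delta-j)^2\ge1$, that is,
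$$2p_2+2jp_1+N+j^2-1\ge0.$$
This inequality passes to convex combinations. Inserting $p_1=-\lambda$ and $p_2=0$ gives the upper bound.

For the converse, take $(N-1+j)/2$ values $+1$, $(N-1-j)/2$ values $-1$, and the single value $(N-1-j^2)/(2j)\in[-1,1]$. Their first two power sums are the right side of (12) and its square. Scaling them by any real factor of modulus less than one gives a stable solution of (3). ∎

For $n=0$ this recovers the known limit $3/2$. For $n=1,2,3$ it gives $2$, $2$ and $7/3$.

### 3.4 An explicit choice of gains

The proof of Theorem 1 uses a fixed point. An explicit design is available if an excess of $\tau^2$ is accepted.

Choose a convergence factor $\rho<1$. Let $\zeta_j$ and $w_j$ be the atoms and weights of the minimal measure for $s^\rho$ on the circle. Set
$$p(z)=\prod_j\left[(1-\rho\zeta_jz)^{\lfloor w_j\rfloor}\sum_{k=0}^{\tau}\binom{w_j-\lfloor w_j\rfloor}{k}(-\rho\zeta_jz)^k\right].\tag{13}$$
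This real polynomial has degree at most $M(s^\rho)+\tau^2$. Through order $\tau$ it agrees with $\prod_j(1-\rho\zeta_jz)^{w_j}$, and hence with $p_0$.

For $0\le w<1$, the nonconstant coefficients of a Taylor section of $(1-y)^w$ are nonpositive and sum to more than $-1$. The section therefore has no zero in $|y|\le1$. Thus all $|\alpha_i|\le\rho$, and the gains are read off from (2).

### 3.5 Number and size of the gains

Spacing the delay lines irregularly does not avoid the exponential cost.

**Proposition 4.** *Let $d=1$. For any $n$, a stabilizing feedback (1) has at least $|\lambda|^\tau/(4\tau)-1$ nonzero gains, and*
$$1+|\lambda|+|\mu|\sum_j|\varepsilon_j|\ \ge\ \exp\bigl(|\lambda|^\tau/(2\tau)\bigr).$$

*Proof.* The function $\ln p$ is analytic on the closed unit disc and vanishes at 0. Its $\tau$-th Taylor coefficient is $-\lambda^\tau/\tau$. Carathéodory's inequality bounds the modulus of this coefficient by $2\max\ln|p|$, which gives the second claim.

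Suppose there are $h$ nonzero gains. Then $\operatorname{Im}p(re^{i\theta})$ has at most $h+1$ terms as a polynomial in $r$. By Descartes' rule it vanishes identically or has at most $h$ positive zeros. In both cases $|\operatorname{Im}\ln p|\le(h+1)\pi$. Taking the $\tau$-th sine coefficient on the circle gives $|\lambda|^\tau/\tau\le4(h+1)$. ∎

## 4 Stabilizing unknown fixed points: Difference control with memory

A stable $p$ has $p(1)>0$. By (4), difference control therefore requires $\det(I-A)>0$, which is the odd-number limitation [14]. Assume this and put $L=\ln\det(I-A)$.

### 4.1 Arbitrary delay and dimension

**Theorem 5.** *Stabilizing difference control exists only if $N>M_D(s,L)$. It exists whenever $n\ge1$ and $N>M_D(s,L)+20\tau+2$.*

*Proof.* The measure (8) satisfies $\int\ell\,d\sigma=\ln p(1)=L$. Subtracting a constant from its density leaves this integral unchanged. Hence $N>M_D$.

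Conversely, let $J=\lfloor(N-\tau-1)/2\rfloor$. By (7), for $\rho<1$ close to 1,
$$2J>M_D(s^\rho,L-J\ln\rho)+6\pi\tau.$$
Take nodes from part (b) of the Lemma for these data, and put
$$\tilde p(z)=\prod_i(1-2\rho z\cos\theta_i+\rho^2z^2).$$
This polynomial is stable and satisfies (3). Since $|1-\rho e^{i\theta}|^2\ge\rho|1-e^{i\theta}|^2$, we have $\tilde p(1)\ge e^L$.

Set $c=1-e^L/\tilde p(1)\in[0,1)$. Then $p(z)=\tilde p(z)(1-cz^{\tau+1})$ is stable, has degree at most $N$, and satisfies (3) and (4). ∎

### 4.2 Odd and even delay

For $a>0$ define
$$\mathcal I(a)=\int_0^\infty\frac{\omega_a(y)}{1-\omega_a(y)}\,dy,\qquad\omega_a(y)=e^{-y}\,\frac{y-a}{y+a}.$$
This function decreases continuously and strictly from $+\infty$ to $-\ln2$. Let $a_*$ be its unique zero.

**Theorem 6.** *Let $d=1$ and $\lambda<-1$, and let $N^D_{\min}$ be the least stabilizing $N$ for difference control. If $\tau$ is odd, then $M<N^D_{\min}\le M+20\tau+3$, with $M$ from (10). If $\lambda$ is fixed and $\tau\to\infty$ through even values, then*
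$$N^D_{\min}=\frac{\lambda^{\tau+2}}{\lambda^2-1}\left(1+\frac{|\lambda|-1}{|\lambda|+1}\,\frac{a_*+o(1)}{\tau}\right).\tag{14}$$

*Proof for odd $\tau$.* Let $\sigma$ be the minimal measure for $s$, with atoms $\zeta_j$ and weights $w_j$. Put $f=\prod_j(1-\zeta_jz)^{w_j}$ and $Q=\prod_j(1-\zeta_jz)$. Then
$$\frac{d}{dz}\ln\frac{f(z)}{1-\lambda z}=\frac{\lambda^{\tau+1}Q(1/\lambda)\,z^\tau}{(1-\lambda z)Q(z)}.$$
Indeed, the numerator has degree at most $\tau$ and vanishes to order $\tau$ at the origin. Its coefficient is fixed by the residue at $1/\lambda$.

Since $Q>0$ on $(-1,1)$ and $\tau+1$ is even, the right side is positive on $(0,1)$. Thus $\int\ell\,d\sigma=\ln f(1)>\ln(1-\lambda)$. It follows that $M_D=M$, and Theorem 5 applies.

*Proof for even $\tau$.* We construct a measure that is exactly optimal for nearby data and then use (7). Write $b_c(z)=(z-c)/(1-cz)$. With $q=1/\lambda$ and $c=e^{-a/\tau}$, set
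$$\omega(z)=-z\,b_c(z)\,\frac{b_{q^\tau}(z^\tau)}{b_q(z)}=z\,\frac{z^\tau-q^\tau}{z-q}\,h(z),\qquad h(z)=-b_c(z)\frac{1-qz}{1-q^\tau z^\tau}.$$
This is a real Blaschke product of degree $\tau+1$, with $\omega(0)=0$, $\omega(1)=-1$ and $\omega(-1)=1$.

The Herglotz measure of $(1+\omega)/(1-\omega)$ is therefore a probability measure carried by $-1$ and by $\tau/2$ nonreal conjugate pairs. Let $\sigma$ be this measure multiplied by $W=\lambda^\tau/h(q)$. Its moments $s'_k$ and its integral $L'=\int\ell\,d\sigma$ satisfy
$$\sum_{k\ge1}s_k'z^k=W\frac{\omega}{1-\omega},\qquad L'=-W\int_0^1\frac{\omega}{1-\omega}\,\frac{dz}z.\tag{15}$$
The $O$-estimates below are uniform for $a$ in compact subsets of $(0,\infty)$.

*Optimality.* In the variable $\xi=\cos\theta$, all derivatives of $\ell=\frac12\ln(2-2\xi)$ are negative. Following Markov's classical argument for quadrature formulas, let $H$ be the polynomial of degree at most $\tau$ that interpolates $\ell$ simply at $-1$ and doubly at the other $\tau/2$ nodes. The Hermite remainder formula gives $H\ge\ell$. In particular, the mean $\bar H$ over $\theta\in[0,\pi]$ is positive.

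Any competitor $\tilde\sigma$ of mass $\tilde W$ for the data $(s',L')$ satisfies
$$0\le\int(H-\ell)\,d(\tilde\sigma-\sigma)\le\bar H\,(\tilde W-W).$$
Hence $M_D(s',L')=W$.

*The moments.* The function $h_1=(h(z)-h(q))/(z-q)$ is bounded on the disc, uniformly in $\tau$. Moreover,
$$\omega=h(q)\sum_{k=1}^\tau q^{\tau-k}z^k+z(z^\tau-q^\tau)h_1.$$
For $k\le\tau$, the $k$-th coefficient of $\omega$ is thus $h(q)q^{\tau-k}+O(q^\tau)$. That of $\omega^j$ has modulus at most $\tau^{j-1}C^j|q|^{j\tau-k}$, and the sum over $j\ge2$ is $O(\tau q^\tau)$. By (15), $s'_k=\lambda^k+O(\tau)$.

*The logarithmic integral.* On $[0,1]$ we have
$$0\le z/b_q(z)\le\min(1,2z/|q|),\qquad|b_{q^\tau}(z^\tau)|\le\max(z,|q|)^\tau.$$
The interval $[0,|q|]$ therefore contributes $O(q^\tau)$ to the integral in (15).

On $[|q|,1]$ substitute $z=e^{-y/\tau}$. There $|\omega|\le e^{-y}$, and $\omega\le0$ for $y\le a$, so that $1-\omega\ge1-e^{-a}$. Since $\omega\to\omega_a(y)$ pointwise, dominated convergence gives $-\tau L'/W\to\mathcal I(a)$. By the intermediate value theorem we can choose $a=a_\tau\to a_*$ with $L'=0$.

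*Conclusion.* For this choice, (7) gives $M_D(s,L)=W+O(\tau^3)$. Finally,
$$W=\frac{\lambda^\tau(1-q^{2\tau})}{1-q^2}\left(1+\frac{(1-c)(1+q)}{c-q}\right).$$
Inserting $c=e^{-a_\tau/\tau}$ and applying Theorem 5 yields (14). ∎

## 5 Between state memory and predictive logging control

Let $d=1$, and suppose that the last $m$ control amplitudes are also available:
$$r_t=\sum_{j=0}^n\varepsilon_jx_{t-\tau-j}+\sum_{i=1}^m\eta_ir_{t-i}.\tag{16}$$
The case $m=\tau$, $n=0$ contains LPLC, which stabilizes every $\lambda$. We consider $0\le m<\tau$.

Write $1-\sum_i\eta_iz^i=\prod_{i=1}^m(1-\beta_iz)$, and put $\beta_0=\lambda$. The closed-loop polynomial is $F(z)-\mu z^{\tau+1}\varepsilon(z)$, where $F=\prod_{i=0}^m(1-\beta_iz)$. We thus have problem (3) with
$$N=n+\tau+1,\qquad s_k=\sum_{i=0}^m\beta_i^k.$$
All tuples in this section have $\beta_0$ real and are closed under conjugation.

**Theorem 7.** *Let $g=\tau-m+1$ if $\tau$ is even and $m$ is odd, and let $g=\tau-m$ otherwise. For fixed $\tau$ and $m$, the least stabilizing $N$ for (16) satisfies*
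$$N_{\min}\sim C\,|\lambda|^{g}\qquad(|\lambda|\to\infty).$$
*The constant is finite and positive, and is given by*
$$C=\inf\{\,|s_g|:\ \beta_0=1,\ s_k=0\text{ for }g<k\le\tau\,\}.\tag{17}$$

*Proof.* We repeatedly use a consequence of the Vandermonde determinant: a nonzero tuple with $j$ consecutive vanishing power sums has more than $j$ distinct nonzero entries.

*Step 1: no nonzero tuple has $s_g=\dots=s_\tau=0$.* For $g=\tau-m$ this is immediate. In the exceptional case, $m$ consecutive sums vanish, so all entries are nonzero. Then $F$ has even degree $m+1$ and a real zero.

Put $P=-\sum_{k<g}s_kz^k/k$, so that $Fe^{-P}=1+O(z^{\tau+1})$. The polynomial $F'-FP'$ has degree at most $\tau$. Therefore
$$(Fe^{-P})'=cz^\tau e^{-P},$$
and $c\ne0$ because $F$ has zeros. As $\tau$ is even, $Fe^{-P}$ is strictly monotone on $\mathbb R$. So $F$ has exactly one real zero, and it is simple. This contradicts the even degree.

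By compactness and homogeneity, there is now a constant $c_0>0$ such that
$$\max_{g\le k\le\tau}|s_k|\ge c_0R^g\qquad\text{whenever }R=\max_i|\beta_i|\ge1.\tag{18}$$
In particular $C\ge c_0$.

*Step 2: the set in (17) is nonempty.* In the exceptional case, set $\beta_m=0$ and replace $m$ by $m-1$. We may therefore assume that $g=\tau-m$, with $m$ even or $\tau$ odd. Then $\mathbb Z/(\tau+1)$ has a subset $S=-S$ that contains 0 and has $m+1$ elements.

Form a plane tree with a black centre and $\tau+1$ white neighbours, labelled cyclically. The neighbours in $S$ are leaves. Each of the other $g$ neighbours carries $j-1$ black leaves, where $j\ge2$.

Every bicoloured plane tree is the preimage of $[0,1]$ under a polynomial, its Shabat polynomial [15, Ch. 2]. The white and black vertices are the preimages of 0 and 1, with multiplicities equal to their degrees. Isomorphisms of plane trees are induced by affine changes of variable.

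Our tree has a mirror symmetry that fixes the centre and leaf 0. Placing these vertices at $z=0$ and $z=1$ therefore makes the polynomial real. We obtain
$$F_jH_j^{\,j}=1+O(z^{\tau+1}),\qquad\deg F_j=m+1,\quad\deg H_j=g.$$
Both factors are real and equal 1 at the origin, and $F_j$ has a real zero.

Rescale $z$ so that the largest reciprocal zero of $F_j$ has modulus 1. The power sums of the reciprocal zeros obey $s_k(F_j)=-j\,s_k(H_j)$ for $k\le\tau$. Hence $s_k(H_j)=O(1/j)$.

For $k>g$, Newton's identities express $s_k(H_j)$ as a polynomial in $s_1(H_j),\dots,s_g(H_j)$ without constant or linear terms. So $s_k(H_j)=O(j^{-2})$, and $s_k(F_j)=O(1/j)$ for $g<k\le\tau$.

A subsequential limit as $j\to\infty$ is a nonzero tuple for which these $m$ sums vanish. All its entries are then nonzero. Dividing by the real entry gives a tuple admissible in (17).

*Step 3: upper bound.* Take a tuple admissible in (17), and call its $g$-th power sum $\gamma$. At least $\tau-g$ of the numbers $\beta_1,\dots,\beta_m$ are distinct and nonzero. The Jacobian of $(s_{g+1},\dots,s_\tau)$ with respect to $\beta_1,\dots,\beta_m$ therefore has rank $\tau-g$. By the chain rule, the same holds with respect to the real coefficients $\eta_i$.

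Perturb these coefficients by $O(1/|\lambda|)$, and then multiply the tuple by $\lambda$. By the implicit function theorem, the sums $s_{g+1},\dots,s_\tau$ can be given any prescribed real values of size $O(|\lambda|^g)$.

We prescribe the moments of the measure of mass $|\gamma\lambda^g|$ spread equally over the roots of $\zeta^g=\operatorname{sgn}(\gamma\lambda^g)$. For $k\le g$, the moments of this measure differ from $s_k$ by $O(|\lambda|^{g-1})$. Subadditivity, (6) and Theorem 1 give
$$N_{\min}\le|\gamma||\lambda|^g+O(|\lambda|^{g-1}).$$
Taking the infimum over admissible tuples yields $\limsup N_{\min}/|\lambda|^g\le C$.

*Step 4: lower bound.* For optimal controllers, Theorem 1 and (6) give $|s_k|\le N_{\min}=O(|\lambda|^g)$ for all $k\le\tau$. By (18), the tuples $\beta/\lambda$ stay bounded. Each of their limit points is admissible in (17). The inequality $N_{\min}\ge|s_g|$ now gives $\liminf N_{\min}/|\lambda|^g\ge C$. ∎

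For example, take $m=1$. If $\tau\ge3$ is odd, (17) forces $\beta_1=-1$, so $N_{\min}\sim2|\lambda|^{\tau-1}$. If $\tau$ is even, then $N_{\min}\sim|\lambda|^\tau$, and one logged amplitude gains nothing to leading order.

## 6 Summary

Under measurement delay, the memory needed for OGY control is fixed by the least eigenvalue of a Toeplitz matrix of traces, to within $\pi\tau+2$ steps. For one-dimensional maps this gives $|\lambda|^{\tau+2}/(\lambda^2-1)+O(\tau)$, with an exponentially small relative error. The border is exact for $\tau=2$. For $\tau\ge3$, the exact integer within the window remains undetermined.

Difference control obeys the same leading law, with a relative surcharge of order $1/\tau$ for even delays. Logged control amplitudes lower the exponent of $|\lambda|$ one at a time for odd delays and in pairs for even delays. Within the class (16), all $\tau$ amplitudes used by LPLC are needed if a bounded memory is to serve every Lyapunov number.

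These statements concern linear stability. By Proposition 4, pure state memory control also needs gains that grow doubly exponentially with the delay, which confines its practical use to moderate values of $|\lambda|^\tau$.
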